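\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amssymb,mathtools,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Gnp}{\mathcal{G}(n,p)}
\newcommand{\hr}{\hat r}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The domination number of the random graph]{The Concentration Threshold and the Limit Law of the Domination Number of the Random Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for $p\gg n^{-2}$, the domination number of $\Gnp$ is concentrated on two values if and only if $p\gg(\ln n/n)^{2/3}$. This closes the logarithmic gap left by Bohman, Warnke and Zhu. Below this threshold we determine the limit distribution for every $p\gg 1/n$: the fluctuations are Gaussian, on the scale $\sqrt2\,\ln(np)/(np^{3/2})$, and are caused by the number of edges. In particular concentration on a bounded interval fails for each such $p$, which answers questions of Glebov, Liebenau and Szab\'o and of Bohman, Warnke and Zhu.
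\end{abstract}

\maketitle

\section{Introduction}

Let $\Gnp$ be the random graph on $[n]$ in which every pair is an edge with probability $p=p(n)$, independently of the other pairs. An event holds \emph{asymptotically almost surely (a.a.s.)} if its probability tends to $1$ as $n\to\infty$.

Several parameters of $\Gnp$ are a.a.s.\ confined to two consecutive values, and one would like to know where this behaviour ends and what replaces it. Alon and Krivelevich~\cite{AK} proved two-point concentration of the chromatic number for $p\le n^{-1/2-\alpha}$, where $\alpha>0$ is fixed. For the independence number, Bohman and Hofstad~\cite{BH1,BH2} proved it for $p\gg(\ln n/n)^{2/3}$, and they found the length of the concentration interval down to $p=n^{-3/4+\alpha}$.

Our subject is the \emph{domination number} $D(G)$, the least size of a set $S$ such that every vertex outside $S$ has a neighbour in $S$. Two-point concentration of $D(\Gnp)$ was proved by Weber~\cite{W} for $p=1/2$, by Wieland and Godbole~\cite{WG} for $p$ constant or tending to $0$ slowly, and by Glebov, Liebenau and Szab\'o~\cite{GLS} for $p\gg \ln^2n/\sqrt n$. The best result so far is due to Bohman, Warnke and Zhu~\cite[Theorem~1]{BWZ}, who proved it for all $p\ge n^{-2/3}\ln^3n$.

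Less is known in the other direction. By \cite[Theorem~1.4(a)]{GLS}, if $p=O(1/n)$ then no interval of length $O(n\sqrt p)$ contains $D(\Gnp)$ a.a.s. For $1/n\ll p\ll(\ln n/n)^{2/3}$, it is shown in~\cite{BWZ} that two-point concentration fails for \emph{some} edge probability between $p$ and $2p$. Both papers ask for a non-concentration result that holds for every $p$ in this range and every position of the interval. Our first theorem gives such a result and locates the threshold exactly.

\begin{thm}\label{MAIN}
Let $n^{-2}\ll p<1$ and $G\sim\Gnp$.
\begin{enumerate}[(a)]
\item If $p\gg(\ln n/n)^{2/3}$, then there is an integer $k=k(n,p)$ such that $D(G)\in\{k,k+1\}$ a.a.s.
\item Otherwise, no sequence of intervals of bounded length contains $D(G)$ a.a.s.
\end{enumerate}
\end{thm}

We deduce this from a description of the distribution of $D(G)$. Throughout, let
\[
d=np,\qquad N=\binom n2,\qquad \sigma=\frac{\sqrt2\,\ln d}{np^{3/2}} .
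\]
Let $r_0$ be the first moment threshold, that is, the real solution in $(0,n/2)$ of the equation $\binom nr(1-(1-p)^r)^{n-r}=1$. It satisfies $r_0\sim(\ln d)/p$.

\begin{thm}\label{LAW}
Let $1/n\ll p\le n^{-0.6}$, let $G\sim\Gnp$, and put $Z=(e(G)-pN)/\sqrt{pN}$. There is a real number
\[
r^*=r^*(n,p)=r_0+(1+o(1))\frac{n\ln^4d}{d^3}
\]
such that for every fixed $\alpha>0$, a.a.s.
\[
\big\lceil r^*-\sigma Z-\alpha(1+\sigma)\big\rceil\le D(G)\le\big\lceil r^*-\sigma Z+\alpha(1+\sigma)\big\rceil .
\]
\end{thm}

Since $Z$ is asymptotically standard normal, the following is immediate.

\begin{cor}\label{CLT}
Let $1/n\ll p=O((\ln n/n)^{2/3})$, so that $\sigma$ is bounded away from $0$, and let $\mathcal N$ be a standard normal variable. Then
\[
\sup_{k\in\mathbb Z}\big|\prob(D(G)\le k)-\prob(r^*+\sigma\mathcal N\le k)\big|\to0 .
\]
In particular, if $1/n\ll p\ll(\ln n/n)^{2/3}$, then $(D(G)-r^*)/\sigma$ converges in distribution to $\mathcal N$.
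\end{cor}

Here $d$ may tend to infinity arbitrarily slowly. Note also that for $(\ln n/n)^{2/3}\ll p\ll(\ln^2n/n)^{2/3}$ we have $\sigma\to0$ but $r^*-r_0\to\infty$. In this range $D(G)$ is concentrated on two values which are far from the first moment threshold, unlike in~\cite{WG,GLS,BWZ}.

As Bohman and Hofstad~\cite{BH2} did for the independence number, we first fix the number of edges. The second moment method then works down to $d=n^{1/4+o(1)}$. For smaller $d$ its error is larger than $\sigma$, and we do not locate $D(G)$ to within $\sigma$. Instead we study the edges whose deletion increases $D(G)$. We show that they are hard to predict from a part of the graph, which bounds the variance, and we count them, which gives the dependence of $D(G)$ on the number of edges.

Some of the ideas behind this are borrowed. Combining a weak second moment bound with a concentration inequality goes back to Frieze~\cite{F}. The use of a planted solution to show that solutions form separated, nearly rigid clusters follows Achlioptas and Coja-Oghlan~\cite{AC}. That unpredictability of the optimum forces a small variance is the theme of Chatterjee's book~\cite{C}. Crucial edges were used in~\cite{GLS}.

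\subsection*{Notation and structure of the paper}
We write $\Gamma(v)$ for the neighbourhood of $v$, and $\Gamma[v]$, $\Gamma[A]$ for closed neighbourhoods. We use Harris' inequality and Chernoff's bounds for binomial and hypergeometric variables as in~\cite{JLR}. Sections~\ref{SEC:exp} and~\ref{SEC:var} treat the first and second moment for a fixed number of edges. In Section~\ref{SEC:small} we bound the variance for small $d$. Section~\ref{SEC:non} determines the effect of the number of edges and proves Theorems~\ref{MAIN} and~\ref{LAW}. Section~\ref{SEC:end} lists what remains open.

\section{Expectation}\label{SEC:exp}

From now on $d\to\infty$ and $d\le n^{0.4}$. Put $L=\ln d$, $\lambda=-\ln(1-p)$ and $m_0=\lambda N$, and note that $\lambda n=d(1+O(p))$.

Let $G_m$ be the multigraph whose edges $e_1,\dots,e_m$ are independent uniformly random pairs from $[n]$. The symbols $\prob$ and $\expec$ refer to $G_m$. Under $\prob_\mu$, each pair instead receives an independent Poisson number of edges with mean $\mu$, and $M$ denotes the total number of edges. Conditioned on $M=m$ this is $G_m$. Under $\prob_\lambda$ the underlying simple graph is $\Gnp$.

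Let $X_r$ be the number of dominating sets of size $r$. Then $\ln\expec_\mu X_r$ equals
\[
\Phi(r,\mu):=\ln\binom nr+(n-r)\ln(1-e^{-\mu r}),
\]
which we extend to real $r$ by the Gamma function. It is increasing in $r$ on $(0,n/2)$. If $e^{-\lambda r}=cL^2/d$ for a constant $c$, then $r\sim nL/d$ and $\Phi(r,\lambda)=(1-c+o(1))nL^2/d$. Hence $r_0\sim nL/d$ and $\rho:=e^{-\lambda r_0}\sim L^2/d$. We set
\[
\eps=\frac{2r_0\rho}{n}\sim\frac{2L^3}{d^2},\qquad V=\eps^2m_0\sim\frac{2nL^6}{d^3},\qquad K=\frac{nL^{11}}{d^4},\qquad\theta=\frac{2L}{d^2}.
\]
Thus $\theta\sqrt{m_0}\sim\sigma$ and $VL^5/d=O(K)$. We always assume that
\begin{equation}\label{window}
|r-r_0|\le n/d^2,\qquad|\mu/\lambda-1|\le1/(dL),\qquad|m-m_0|\le m_0^{0.6},
\end{equation}
and all estimates are uniform in these ranges. The values $\mu_k=(1-k\eps)m/N$, $k=0,1,2$, satisfy~\eqref{window}. Finally let
\[
\Lambda(r)=\Phi(r,m/N)-V/2 .
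\]

\begin{obs}\label{dict}
The following hold.
\begin{enumerate}[(i)]
\item $r=r_0(1+O(1/d))$ and $e^{-\mu r}=\rho(1+O(1/d))$.
\item $\partial_r\Phi\sim L^2$ and $\partial_\mu\Phi=\eps N(1+O(L^2/d))$.
\item $\expec_{\mu_k}X_r=\exp(\Lambda(r)+V/2-kV+O(K))$.
\item $\Lambda$ has a zero $\hr=\hr(m)=r_0+o(n/d^2)$. Moreover $\hr(m_0)-r_0\sim nL^4/d^3$, and $\hr(m)-\hr(m_0)=-(1+o(1))\theta(m-m_0)$.
\end{enumerate}
\end{obs}

\begin{proof}
Part (i) follows from~\eqref{window}. With $w=e^{-\mu r}/(1-e^{-\mu r})$ we have $\partial_r\Phi=(n-r)\mu w+O(L)$ and $\partial_\mu\Phi=(n-r)rw$, which gives (ii). Parts (iii) and (iv) follow by integrating (ii), since $\Lambda(r_0)=O(\eps m_0^{0.6}+V)=o(L^2n/d^2)$ and $\eps/L^2\sim\theta$.
\end{proof}

For $k\in\{1,2\}$, Stirling's formula and $m\eps^3=O(K)$ give
\begin{equation}\label{point}
\prob_{\mu_k}(M=m)=\frac{1+o(1)}{\sqrt{2\pi m}}\,e^{k\eps m}(1-k\eps)^m=\frac{1+o(1)}{\sqrt{2\pi m}}\,e^{-k^2V/2+O(K)} .
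\end{equation}
Suppose that an event $\cA$ depends only on the edges meeting a fixed set of $O(r_0)$ vertices. The number of other edges is an independent Poisson variable with mean $(1+o(1))m$, so it takes each value with probability at most $(1+o(1))/\sqrt{2\pi m}$. Therefore
\begin{equation}\label{transfer}
\prob(\cA)\le(1+o(1))\,e^{k^2V/2+O(K)}\,\prob_{\mu_k}(\cA).
\end{equation}

\begin{lem}\label{first}
$\expec X_r=(1+o(1))e^{\Lambda(r)+O(K)}$.
\end{lem}

\begin{proof}
The upper bound is~\eqref{transfer} with $k=1$. For the lower bound, fix an $r$-set $S$. By Bayes' rule and~\eqref{point} it suffices to show that
\begin{equation}\label{llt}
\prob_{\mu_1}(M=m\mid S\text{ dominates})\ge(1-o(1))(2\pi m)^{-1/2}e^{-O(K)} .
\end{equation}
Under this conditioning, write $M=M_1+M_2$, where $M_2$ counts the edges between $S$ and its complement. The variable $M_2$ is a sum of $n-r$ independent Poisson variables conditioned to be positive, so its variance is $O(nL)=o(m)$. The variable $M_1$ is independent of $M_2$ and is Poisson with mean $(1+o(1))m$. The mean of $M$ is
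\[
\mu_1N+\mu_1r(n-r)\frac{e^{-\mu_1r}}{1-e^{-\mu_1r}}=m+O(\eps mL^2/d).
\]
So with probability $1-o(1)$, the number $m-M_2$ is within $O(\eps mL^2/d)+o(\sqrt m)$ of the mean of $M_1$. As $(\eps mL^2/d)^2/m=O(K)$, Stirling's formula gives~\eqref{llt}.
\end{proof}

\section{The variance}\label{SEC:var}

In this section $y=e^{-\mu r}$, $w=y/(1-y)$ and $\tau=(1-y)^{n-r}$. By Observation~\ref{dict},
\begin{equation}\label{halfV}
\mu r^2w^2=\tfrac V2\big(1+O(L^2/d)\big).
\end{equation}
We write $(k)_i=k(k-1)\cdots(k-i+1)$. The next estimate is used twice.

\begin{lem}\label{mgf}
Let $\xi$ be a non-negative integer random variable with $\expec(\xi)_i\le a^i$ for all $i$. Let $b,R>0$ satisfy $be^{\mu R}\le2R$ and $\mu(a+b)=o(1)$. Then the expectation of $\one_{\xi\le R}\exp(b(e^{\mu\xi}-1))$ is at most
\[
\exp\big(\mu ab\,(1+O(\mu a+\mu b))\big)+O(e^{-60a}),
\]
and the values $\xi\ge60a$ contribute $O(e^{-60a})$ to it.
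\end{lem}

\begin{proof}
By convexity, $b(e^{\mu k}-1)\le2k$ for $k\le R$. Also $\prob(\xi=k)\le(ea/k)^k$. So a value $k\ge60a$ contributes at most $(e^3a/k)^k\le e^{-k}$. For $k<60a$ we have $e^{\mu k}-1\le\mu k(1+O(\mu a))$, and we use that $\expec e^{z\xi}\le\exp(a(e^z-1))$ for $z\ge0$.
\end{proof}

The main obstacle below $p=n^{-1/2}$, identified in~\cite{BWZ}, is the event that two sets dominate each other. There it is handled by a variant of Janson's inequality. We need the second order term as well, and obtain it from inclusion--exclusion.

\begin{lem}\label{pair}
If $A$ and $B$ are $r$-sets with $|A\cap B|=s$, then
\[
\prob_\mu(A\text{ and }B\text{ dominate})\le(1+o(1))\,\tau^2\exp\big(V/2+O(K)+nw^2(e^{\mu s}-1)\big).
\]
\end{lem}

\begin{proof}
Let $t=r-s$. Each of the $n-r-t$ vertices outside $A\cup B$ is dominated by both sets, independently, with probability
\begin{equation}\label{outside}
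1-2y+y^2e^{\mu s}=(1-y)^2\big(1+w^2(e^{\mu s}-1)\big).
\end{equation}
These events are independent of the event that $A$ and $B$ dominate each other. Let $P$ be the probability of the latter. A given set of $k$ vertices of $A\setminus B$ and $l$ vertices of $B\setminus A$ is undominated by the respective other set with probability $y^{k+l}e^{\mu kl}$. Hence
\[
P=\sum_{k,l}\binom tk\binom tl(-y)^{k+l}e^{\mu kl}=\sum_{j\ge0}\frac{\mu^j}{j!}\Big(\sum_k\binom tk(-y)^kk^j\Big)^2 .
\]
Let $\xi,\xi'$ be independent with distribution $\mathrm{Bin}(t,w)$. We have
\[
\Big|\sum_k\binom tk(-y)^k(k)_i\Big|=(t)_i\,y^i(1-y)^{t-i}=(1-y)^t\,\expec(\xi)_i ,
\]
and $k^j$ is a non-negative combination of the $(k)_i$. It follows that
\[
P\le(1-y)^{2t}\sum_{j\ge0}\frac{\mu^j}{j!}(\expec\xi^j)^2=(1-y)^{2t}\,\expec e^{\mu\xi\xi'}\le(1-y)^{2t}\,\expec\exp\big(rw(e^{\mu\xi}-1)\big).
\]
By Lemma~\ref{mgf} with $a=b=rw\to\infty$ and $R=r$, and by~\eqref{halfV}, the last expectation is at most $(1+o(1))e^{V/2+O(K)}$. Multiplying by the factors~\eqref{outside} completes the proof.
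\end{proof}

Let $Y_s$ be the number of ordered pairs of dominating $r$-sets with exactly $s$ common vertices.

\begin{lem}\label{second}
With $\Lambda=\Lambda(r)$, the following hold.
\begin{enumerate}[(i)]
\item $\sum_{s\le r/2}\expec Y_s\le(1+o(1))e^{2\Lambda+O(K)}$.
\item The terms with $s\ge(1+1/L)r^2/n$ contribute at most $\exp(2\Lambda-n/(4d^2))$ to this sum.
\item $\expec Y_{r-t}=O(e^{\Lambda+O(K)-tL/5})$ for $n/d^4\le t\le r/2$.
\item $\sum_{s>r/2}\expec Y_s=O(e^{\Lambda+O(K)})$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Small intersections.} Take $\mu=\mu_2$. Let $\xi$ be the size of the intersection of two independent uniform $r$-sets, so that $\expec(\xi)_i\le(r^2/n)^i$. By~\eqref{transfer}, Lemma~\ref{pair} and Observation~\ref{dict}(iii),
\[
\expec Y_s\le(1+o(1))\,e^{2\Lambda-V/2+O(K)}\,\prob(\xi=s)\exp\big(nw^2(e^{\mu s}-1)\big).
\]
Apply Lemma~\ref{mgf} with $a=r^2/n$, $b=nw^2$ and $R=r/2$. This is allowed, as $be^{\mu R}=O(n\rho^{3/2})=o(r)$ and $\mu(a+b)=O(L^4/d)$. Together with~\eqref{halfV} it gives (i). For (ii), the values $s\ge60a$ are covered by the same lemma. For $s<60a$ we have $b(e^{\mu s}-1)=O(V)=o(n/d^2)$, while $\prob(\xi\ge(1+1/L)a)\le e^{-a/(3L^2)}$ and $a/L^2\sim n/d^2$.

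\emph{Large intersections.} Take $\mu=\mu_1$, and condition on an $r$-set $A$ being dominating. Let $B$ be an $r$-set with $|B\setminus A|=t$. Each vertex outside $A\cup B$ independently has no neighbour in $B$ with probability at least $y(1-e^{-\mu t})$. So the expected number of such $B$ that dominate is at most
\begin{equation}\label{near}
\exp\Big(t\ln\frac{e^2rn}{t^2}-(n-2r)\,y\,(1-e^{-\mu t})\Big).
\end{equation}
If $n/d^4\le t\le1/\mu$, the exponent is at most $O(tL)-tL^2/2$. If $1/\mu\le t\le r/2$, the first term is at most $(1+o(1))tL\le0.51rL$, and the subtracted term is at least $0.62rL$ because $ny\sim rL$. In both cases~\eqref{near} is at most $e^{-tL/5}$. Now (iii) follows from~\eqref{transfer} and Observation~\ref{dict}(iii). The total number of sets $B$ with $t<n/d^4$ is $\exp(O(nL/d^4))=e^{O(K)}$, and so (iv) follows too.
\end{proof}

Lemmas~\ref{first} and~\ref{second} and the inequality $\prob(X_r>0)\ge(\expec X_r)^2/\expec X_r^2$ give
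\begin{equation}\label{PZ}
\prob(D(G_m)\le r)\ge\frac{(1-o(1))\,e^{-O(K)}}{1+O(e^{-\Lambda(r)})}.
\end{equation}

\begin{prop}\label{dense}
If $n^{1/4}\ln^3n\le d\le n^{0.4}$, then a.a.s.\ $\lceil\hr-1/L\rceil\le D(G_m)\le\lceil\hr+1/L\rceil$.
\end{prop}

\begin{proof}
Here $K\to0$. By Observation~\ref{dict}(ii), $\Lambda(r)\le-L/2$ for $r=\lceil\hr-1/L\rceil-1$, and $\Lambda(r)\ge L/2$ for $r=\lceil\hr+1/L\rceil$. Apply Lemma~\ref{first} to the first value and~\eqref{PZ} to the second.
\end{proof}

\section{Concentration for small degrees}\label{SEC:small}

In this section $d\le n^{0.26}$. Our goal is the following bound.

\begin{prop}\label{var}
$\Var D(G_m)=O(nL^6d^{-3.05})=o(\sigma^2)$.
\end{prop}

We use the parameters
\[
\kappa=nd^{-3.7},\qquad x=nd^{-3.3},\qquad H=nd^{-3.25},\qquad T=nd^{-3.2},\qquad\delta=d^{-0.05}.
\]
Since $\kappa\ge n^{0.038}$, we have $K+\ln^2n=o(\kappa)$. Call an integer $r$ \emph{central} if $|r-\hr|\le x$. For central $r$ we have $|\Lambda(r)|\le2xL^2=o(H)$.

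Section~\ref{SEC:non} requires a slightly more general setting. For $W\subseteq[n]$, a set $S\subseteq[n]$ is \emph{$W$-dominating} if $\Gamma[S]\supseteq[n]\setminus W$. Let $D(G;W)$ be the least size of such a set, and call the sets of this size \emph{optimal}. An edge $uv$ is \emph{crucial} for $S$ if $u\in S$, $v\notin S\cup W$, and it is the only edge between $v$ and $S$, counting multiplicities. We then call $v$ its \emph{private end}, and a \emph{private vertex} of $u$. An edge is \emph{pivotal} if deleting it increases $D(G;W)$, that is, if it is crucial for every optimal set. When $W$ is not mentioned it is empty.

Let $W$ be fixed with $|W|\le2d$. Under $\prob_\mu$, a given $r$-set dominates $W$ with probability at least $e^{-O(L^2)}$. By Harris' inequality, replacing ``dominating'' by ``$W$-dominating'' therefore multiplies the $\prob_\mu$-probability that one or two given $r$-sets dominate by at most $e^{O(L^2)}$. So the upper bounds of Lemmas~\ref{first} and~\ref{second} hold for $W$-dominating sets, up to this factor. In particular
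\begin{equation}\label{lower}
\prob\big(D(G_m;W)<\hr-x\big)\le e^{-xL^2/2}.
\end{equation}

\subsection{The position of the domination number}

For a real function $\psi$ on the $N$ pairs, let $\bar\psi$ be its mean and $\|\psi\|$ its root mean square. The first lemma says that the non-crucial edges of a small dominating set look like a random sample, even to an observer who has seen part of the graph.

\begin{lem}\label{sample}
Let $1\le j\le m$, and let $\psi:\binom{[n]}2\to[0,1]$ be determined by $e_1,\dots,e_{m-j}$. With probability at least $1-e^{-x}$, every dominating set $S$ of $G_m$ with $|S|\le\hr+x$ satisfies
\begin{equation}\label{eq:sample}
\sum_{\substack{l>m-j\\ e_l\text{ not crucial for }S}}\psi(e_l)\ \ge\ (1-\eps)j\bar\psi-2\sqrt{LHj}\,\|\psi\| .
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{lower} we need only consider sets of central size $r$. Replace the first $m-j$ and the last $j$ edges by two independent batches of uniform edges, whose sizes are Poisson with means $(1-\eps)(m-j)$ and $(1-\eps)j$. Their union has law $\prob_{\mu_1}$. As in~\eqref{point}, the sizes are exactly $m-j$ and $j$ with probability at least $e^{-V/2-O(\kappa)}$. Put $\psi=0$ if the first size is not $m-j$.

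Fix an $r$-set $S$. Condition on the first batch and on $S$ dominating the union. Let $Y$ be the sum of $\psi$ over the non-crucial edges of the second batch. Let $\nu$ be the intensity measure of that batch, so that $\nu(\psi)=(1-\eps)j\bar\psi$. For each vertex $v$ not dominated by $S$ in the first batch, the pairs between $v$ and $S$ form a \emph{block}, which is conditioned to receive at least one edge. The blocks and the remaining single pairs are independent.

A single pair $e$ contributes $\psi(e)$ times a Poisson variable to $Y$. This has mean $\nu(e)\psi(e)$ and second moment at most $2\nu(e)\psi(e)^2$. Now consider a block, let $\nu_v$ be the restriction of $\nu$ to it, and let $a=\nu_v(1)\le\mu_1r\le L$. Its edges are non-crucial exactly when there are at least two of them. So its contribution $Y_v$ satisfies
\[
\expec Y_v=\frac{\nu_v(\psi)-e^{-a}\nu_v(\psi)}{1-e^{-a}}=\nu_v(\psi),\qquad
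\expec Y_v^2=\nu_v(\psi^2)+\frac{\nu_v(\psi)^2}{1-e^{-a}}\le(L+2)\,\nu_v(\psi^2).
\]
All contributions are non-negative, and $e^{-u}\le1-u+u^2/2$ for $u\ge0$. Hence for $z\ge0$,
\[
\expec e^{-zY}\le\exp\big(-z\nu(\psi)+z^2(L+2)\nu(\psi^2)/2\big).
\]
Optimising in $z$ shows that~\eqref{eq:sample} fails with conditional probability at most $e^{-H}$. By Observation~\ref{dict}(iii), the expected number of dominating $r$-sets of $G_m$ that violate~\eqref{eq:sample} is at most $e^{\Lambda(r)+O(\kappa)-H}$. Summing over central $r$ finishes the proof.
\end{proof}

Let $r_1=\lfloor\hr+x\rfloor$ and $F(G)=\min\{D(G),r_1\}$, and abbreviate $F=F(G_m)$. Put $\zeta_l=F(G_m-e_l)-F(G_m)$. This is the indicator of the event that $D(G_m)<r_1$ and $e_l$ is pivotal. For $1\le j\le m$ let $i=m-j+1$, let $\expec_{(j)}$ and $\prob_{(j)}$ denote conditioning on $e_1,\dots,e_{m-j}$, and define
\[
\phi_j(e)=\expec_{(j)}[\zeta_i\mid e_i=e]\in[0,1].
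\]
Since $F(G_m-e_i)$ does not depend on $e_i$, revealing $e_i$ changes the Doob martingale of $F$ by $\bar\phi_j-\phi_j(e_i)$.

Let $\psi$ be as in Lemma~\ref{sample}. Pivotal edges are crucial for any minimum dominating set. So whenever the conclusion of that lemma holds,
\[
\sum_{l\ge i}\zeta_l\psi(e_l)\le\Big|\sum_{l\ge i}\psi(e_l)-j\bar\psi\Big|+\eps j\bar\psi+2\sqrt{LHj}\,\|\psi\| .
\]
The first term on the right has conditional expectation at most $\sqrt j\,\|\psi\|$, and the last $j$ edges are exchangeable. Hence, for every event $\cA$ that does not depend on the order of the edges,
\begin{equation}\label{key}
\expec_{(j)}\big[\one_{\cA}\,\zeta_i\,\psi(e_i)\big]\le\eps\bar\psi\,\prob_{(j)}(\cA)+\eta_j\|\psi\|+\beta,\qquad\eta_j:=3\sqrt{LH/j}.
\end{equation}
Here $\beta$ is the conditional probability that the conclusion of the lemma fails, so $\expec\beta\le e^{-x}$.

Write $\phi_j=\phi_j^\flat+\phi_j^\sharp$ with $\phi_j^\flat=\min\{\phi_j,\eps\}$. Apply~\eqref{key} with $\psi=\phi_j^\sharp$ and $\cA$ the sure event, and call the last term $\beta_j$. The left side equals $\|\psi\|^2+\eps\bar\psi$, so $\|\psi\|^2\le\eta_j\|\psi\|+\beta_j$. As also $\|\psi\|\le1$ and $\ln(m/H)=O(L)$, we get
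\begin{equation}\label{sharp}
\|\phi_j^\sharp\|^2\le\min\{1,\eta_j^2\}+2\beta_j,\qquad\sum_j\|\phi_j^\sharp\|^2\le O(L^2H)+2\sum_j\beta_j .
\end{equation}

\begin{lem}\label{position}
$\prob(D(G_m)\ge r_1)\le e^{-2\kappa}$.
\end{lem}

\begin{proof}
Freedman's inequality~\cite{Fr} concerns a martingale with increments at most $1$ in absolute value. It says that the probability that the martingale moves by at least $u$, while the sum of its conditional variances is at most $v$, is at most $2\exp(-u^2/(2v+2u/3))$.

For the Doob martingale of $F$ this sum is at most $\sum_j\|\phi_j\|^2\le2\eps^2m+2\sum_j\|\phi_j^\sharp\|^2$. By~\eqref{sharp} and Markov's inequality, it exceeds $3V$ with probability at most $me^{-x}$. Since $x\gg\kappa$ and $x^2/V\gg\kappa$, we obtain
\[
\prob(|F-\expec F|\ge x/3)\le e^{-2\kappa}.
\]
On the other hand $\prob(F\le\lceil\hr\rceil)\ge e^{-\kappa}$ by~\eqref{PZ}. Thus $\expec F\le\hr+1+x/3\le r_1-x/3$, and the lemma follows.
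\end{proof}

\subsection{The structure of optimal sets}

Call two optimal sets $S,S'$ \emph{close} if $|S\setminus S'|\le H$.

\begin{lem}\label{structure}
Let $W$ be fixed with $|W|\le2d$. With probability $1-O(e^{-\kappa})$, the number $r=D(G_m;W)$ is central, closeness is an equivalence relation on the optimal sets, and the following hold.
\begin{enumerate}[(a)]
\item Every optimal set has at most $(1+\delta)\eps m$ crucial edges.
\item For each class, at least $(1-2\delta)\eps m$ edges are crucial for all its members, with the same private end.
\item Two optimal sets in different classes share at most $(1+1/L)r^2/n$ vertices and at most $2\delta\eps m$ crucial edges.
\end{enumerate}
\end{lem}

\begin{proof}
That $r$ is central follows from~\eqref{lower} and Lemma~\ref{position}. We first collect some properties, each of which fails with probability $O(e^{-\kappa})$.

\emph{Properties of the graph.}
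\begin{itemize}
\item[(G1)] $|\Gamma[A]|\le3d\max\{|A|,T\}$ for all $A\subseteq[n]$.
\item[(G2)] For $T\le a\le L^3T$, every set of $a$ vertices spans fewer than $1.47a$ edges.
\end{itemize}
For $a\ge T$ there are $e^{O(La)}$ sets of size $a$, and each meets more than $2da$ edges with probability at most $e^{-da/4}$. This gives (G1). The expected number of $a$-sets violating (G2) is at most
\[
\Big(\frac{en}a\Big)^a\,O\Big(\frac{da}n\Big)^{1.47a}=O\big(d^{1.47}(a/n)^{0.47}\big)^a\le e^{-a},
\]
because $3.2\cdot0.47>1.47$.

\emph{Properties of one set.} Every $W$-dominating set $S$ of central size satisfies the following.
\begin{itemize}
\item[(S1)] The number of its crucial edges is between $(1-\delta)\eps m$ and $(1+\delta)\eps m$.
\item[(S2)] Every $A\subseteq S$ with $T\le|A|\le2T$ has between $L^2|A|/2$ and $2L^2|A|$ private vertices.
\item[(S3)] If $B\subseteq[n]$ and $|B|\le nd^{-1.1}$, then $\Gamma[B]$ contains at most $\delta\eps m$ private vertices of $S$.
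\end{itemize}
By~\eqref{point}, Observation~\ref{dict}(iii) and $\Lambda=o(H)$, it is enough to show that under $\prob_{\mu_1}$, conditioned on a fixed $S$ being $W$-dominating, each property fails with probability at most $e^{-H}$. Under this conditioning the vertices outside $S\cup W$ are private independently, each to a uniformly random vertex of $S$. Their expected number is $\eps m(1+O(L^2/d))\sim nL^3/d$. So (S1) follows from Chernoff's bound.

In (S2) the count is binomial with mean $(1+o(1))L^2|A|$. It is out of range with probability $e^{-\Omega(L^2|A|)}$, and there are $e^{O(L|A|)}$ sets $A$ of each size.

In (S3), a private vertex outside $B$ is adjacent to $B$ with probability at most $|B|/|S|+\mu_1|B|=O(d^{-0.1})$, independently of the others. So there are more than $\delta\eps m/2$ of them with probability at most $e^{-\delta\eps m/2}$. There are $\exp(O(nLd^{-1.1}))=e^{o(\delta\eps m)}$ sets $B$, and each has fewer than $\delta\eps m/2$ elements. This gives (S3).

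\emph{Properties of two sets.} By Lemma~\ref{second}(ii) and (iii), any two $W$-dominating sets $S,S'$ of the same central size $r$ satisfy $|S\setminus S'|\le H$ or $|S\cap S'|\le(1+1/L)r^2/n$. As $H=o(r)$, closeness is an equivalence relation.

In the second case, fewer than $\delta r$ vertices of $S'\setminus S$ have exactly one edge to $S$. Indeed, fix such a pair and work under $\prob_{\mu_2}$. The number of these vertices is binomial with mean $O(rL\rho)=o(\delta r)$, so it reaches $\delta r$ with probability at most $e^{-\delta r}$. Independently, by~\eqref{outside}, both sets dominate all vertices outside $S\cup S'\cup W$ with probability at most $\tau^2e^{O(r\rho)}$. By~\eqref{transfer} and $V=o(r\rho)$, the expected number of bad pairs is at most $\exp(2\Lambda+O(r\rho)-\delta r)\le e^{-H}$.

Assume now that all these properties hold. Part (a) is (S1). In (c), consider an edge that is crucial for both sets. If it has the same private end for both, this end lies in $\Gamma[S\cap S']$, and by (S3) there are at most $\delta\eps m$ such edges. Otherwise its private end for $S$ lies in $S'\setminus S$, and there are at most $\delta r\le\delta\eps m$ such edges.

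\emph{Proof of (b).} Let $S,S_1,S_2,\dots$ be the members of a class. Put $A_i=S\setminus S_i$, $B_i=S_i\setminus S$ and $A_{<i}=\bigcup_{l<i}A_l$. We claim that $A^*=\bigcup_iA_i$ has fewer than $T$ elements.

Suppose not. Let $\ell$ be the least index such that $A=A_1\cup\dots\cup A_\ell$ has at least $T$ elements. Then $|A|\le2T$. For $A'\subseteq S$ let
\[
\Pi(A')=\{v\notin W:\Gamma[v]\cap S\subseteq A'\}.
\]
Split $B_i$ into $B_i''=B_i\cap\Gamma[\Pi(A_{<i})]$ and $B_i'=B_i\setminus B_i''$. A vertex of $\Pi(A_i\cap A_{<i})$ is dominated by $S_i$, hence by $B_i$, and hence by $B_i''$. So $(S\setminus(A_i\cap A_{<i}))\cup B_i''$ is $W$-dominating. As $S$ is optimal, $|B_i''|\ge|A_i\cap A_{<i}|$, and therefore $|B_i'|\le|A_i\setminus A_{<i}|$. It follows that $B'=\bigcup_{i\le\ell}B_i'$ has at most $|A|$ elements.

Let $R$ be the set of private vertices of $A$. Each vertex of $\Pi(A)\setminus(A\cup R)$ sends at least two edges to $A$. By (G2) there are fewer than $3|A|$ such vertices. So the set
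\[
Q_0=A\cup B'\cup(\Pi(A)\setminus R)
\]
has at most $5|A|$ elements. For $v\in R$, let $i(v)$ be the least $i$ such that $A_i$ contains the neighbour of $v$ in $S$, and choose $b(v)\in B_{i(v)}\cap\Gamma[v]$. Let $Q=Q_0\cup R\cup\{b(v):v\in R\}$. By (S2), $T\le|Q|\le L^3T$ and $|Q_0|=o(|Q|)$.

We show that every vertex of $Q$ is joined to $Q_0$ by a path in $Q$ whose edges are not crucial for $S$. The vertices $v$ and $b(v)$ both lie outside $S$, so they are equal or joined by a non-crucial edge. It is thus enough to treat $b(v)$, which we do by induction on $i=i(v)$. If $b(v)\in B'$ we are done. Otherwise there is $v'\in\Pi(A_{<i})\cap\Gamma[b(v)]$, and we take $v'=b(v)$ if possible. If $v'\ne b(v)$, then the edge $b(v)v'$ is not crucial: if it were, $b(v)$ would be a private vertex of $v'\in A_{<i}$, and would itself lie in $\Pi(A_{<i})$. Finally, either $v'\in Q_0$, or $v'\in R$ and $i(v')<i$. This completes the induction.

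Consequently $Q$ spans at least $|Q|-|Q_0|$ non-crucial edges. It also spans $|R|\ge(|Q|-|Q_0|)/2$ crucial edges. In total it spans at least $(1.5-o(1))|Q|$ edges, contradicting (G2). So $|A^*|<T$.

Since $S_i$ is optimal, for each $b\in B_i$ there is $v\notin W$ with $\Gamma[v]\cap S_i=\{b\}$. This $v$ is dominated by $S$, hence by $A_i$. Thus all the $A_i$ and $B_i$ lie in $B=\Gamma[\Gamma[A^*]]$, and $|B|\le9d^2T\le nd^{-1.1}$ by (G1). A crucial edge of $S$ whose private end is outside $\Gamma[B]$ is crucial for every $S_i$, with the same private end. Now (b) follows from (S1) and (S3).
\end{proof}

\subsection{Proof of Proposition~\ref{var}}

By Lemma~\ref{position} it suffices to show that $\Var F=O(\delta V)$. Write $v(\psi)=\|\psi\|^2-\bar\psi^2$. Martingale increments are orthogonal, so by~\eqref{sharp},
\begin{equation}\label{split}
\Var F=\sum_j\expec\,v(\phi_j)\le2\sum_j\expec\,v(\phi_j^\flat)+O(L^2H).
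\end{equation}
Let $\cA$ be the event that $D(G_m)<r_1$ and that the conclusion of Lemma~\ref{structure} for $W=\emptyset$ holds with a single class. Fix $j$, and put $\psi=\phi_j^\flat\le\eps$ and $a=\eps\,\prob_{(j)}(\cA)$. By~\eqref{key},
\[
\|\psi\|^2\le\expec_{(j)}[\zeta_i\psi(e_i)]\le a\bar\psi+\eps\eta_j+\beta+\eps\,\expec_{(j)}[\one_{\cA^c}\zeta_i].
\]
Since $\bar\psi\ge\bar\phi_j-\|\phi_j^\sharp\|$, this gives
\begin{equation}\label{flat}
v(\psi)\le\eps\Big((a-\bar\phi_j)_++\|\phi_j^\sharp\|+\eta_j+\expec_{(j)}[\one_{\cA^c}\zeta_i]\Big)+\beta .
\end{equation}
We bound the expectations of the terms in the bracket. By~\eqref{sharp}, $\expec\|\phi_j^\sharp\|\le2\eta_j$. By Lemma~\ref{structure}(c) and exchangeability, $\expec[\one_{\cA^c}\zeta_i]\le2\delta\eps+O(e^{-\kappa})$. For the first term, note that
\[
a-\bar\phi_j\le\expec_{(j)}\Big[\one_\cA\Big(\eps-\frac1j\sum_{l\ge i}\zeta_l\Big)_+\Big].
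\]
Given the unordered list of edges, $\sum_{l\ge i}\zeta_l$ is hypergeometric with variance at most $j$. On $\cA$ its mean is at least $(1-2\delta)\eps j$, by Lemma~\ref{structure}(b). Hence $\expec(a-\bar\phi_j)_+\le2\delta\eps+j^{-1/2}$.

Altogether~\eqref{flat} gives $\expec\,v(\phi_j^\flat)=O(\delta\eps^2+\eps\eta_j)$. Summing over $j$ in~\eqref{split}, we conclude that
\[
\Var F=O\big(\delta V+\sqrt{LHV}+L^2H\big)=O(\delta V).\qquad\qed
\]

\section{Non-concentration}\label{SEC:non}

We keep the assumption $d\le n^{0.26}$ until the final two proofs. Let $f(m)=\expec D(G_m)$. We must find the slope of $f$ on windows of length $\sqrt{m_0}$. The error term $x$ in Lemma~\ref{position} is too large for this, so we argue locally, by comparing the effect of adding an edge with that of exempting a vertex from being dominated.

Let $h(m,k)=\expec D(G_m;W)$ for $|W|=k$, so that $h(m,0)=f(m)$. Put $k_\pm=\lfloor d\pm d^{2/3}\rfloor$.

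\begin{lem}\label{edgevertex}
Uniformly for $0\le k\le k_+$,
\[
h(m,k)-h(m+1,k)=(1+o(1))\,\theta d\,\big(h(m,k)-h(m,k+1)\big)+o(\theta).
\]
Moreover $h(m,k)-h(m,k+1)=O(\rho)$, and hence $f(m)-h(m,k)=O(L^2)$.
\end{lem}

\begin{proof}
Fix $W$ with $|W|=k$. Call $v\notin W$ \emph{critical} if $D(G_m;W\cup\{v\})<D(G_m;W)$. This has probability $h(m,k)-h(m,k+1)$. Let $U_v$ be the union of the optimal $W$-dominating sets of $G_m-v$. If $v$ is critical, then the optimal $(W\cup\{v\})$-dominating sets of $G_m$ avoid $\Gamma[v]$. They are therefore exactly the optimal $W$-dominating sets of $G_m-v$, and $v$ has no neighbour in $U_v$.

Adding the edge $uv$ decreases $D(G_m;W)$ if and only if $v$ is critical and $u\in U_v$, or the same holds with $u$ and $v$ exchanged. If both happen for $e_{m+1}=uv$, then $e_{m+1}$ is pivotal in $G_{m+1}$ and has different private ends for two optimal sets. When the conclusion of Lemma~\ref{structure} holds there are at most $3\delta\eps(m+1)$ such edges, by (a) and (b) if there is one class and by (c) otherwise. By exchangeability, this event has probability $O(\delta\eps)=o(\theta)$. Thus
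\begin{equation}\label{Uv}
h(m,k)-h(m+1,k)=\frac{n-k}N\,\expec\big[|U_v|\,\one_{v\text{ critical}}\big]+o(\theta).
\end{equation}

By~\eqref{lower}, the event that $v$ is critical and $|U_v|<\hr-x-1$ has probability at most $e^{-\kappa}$. For the other direction, condition on $G_m-v$. This determines $U_v$ and $\deg v$, and $v$ is critical with conditional probability at most $\exp(-|U_v|\deg v/n)$. If $\deg v\ge k_-$ and $|U_v|>(1+L^{-1/2})r_0$, then
\[
|U_v|\exp(-|U_v|\deg v/n)=O\big(r_0\,\rho^{1+L^{-1/2}}\big)=o(r_0/d).
\]
Also $n\,\prob(\deg v<k_-)\le ne^{-\Omega(d^{1/3})}=o(r_0/d)$. So the expectation in~\eqref{Uv} equals
\[
(1+o(1))\,r_0\,\prob(v\text{ critical})+o(r_0/d).
\]
As $2r_0/n\sim\theta d$, the first statement follows. By Lemma~\ref{structure}(a), the left side of~\eqref{Uv} is at most $2\eps$. This gives the second statement, since $\eps/(\theta d)\sim\rho$.
\end{proof}

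Let $U$ be the union of all minimum dominating sets of $G_m$, and let $u(m)=\expec|U|/n$.

\begin{lem}\label{force}
$f(m)-h(m,k_-)-o(1)\le u(m)\le f(m)-h(m,k_+)+o(1)$.
\end{lem}

\begin{proof}
Fix a vertex $z$. The smallest dominating set containing $z$ has size $1+D(G_m-z;\Gamma(z))$. This equals $D(G_m)$ if $z\in U$, and $D(G_m)+1$ otherwise. Hence
\[
\expec D(G_m-z;\Gamma(z))=f(m)-u(m).
\]
Given $G_m-z$ and $|\Gamma(z)|$, the set $\Gamma(z)$ is uniformly distributed. The expected distance of $|\Gamma(z)|$ from the interval $[k_-,k_+]$ is $o(1)$, by Chernoff's bound and because $z$ meets $O(d^2/n)$ repeated edges on average. Adding a vertex to $W$ lowers $D(\,\cdot\,;W)$ by $0$ or $1$. So for fixed sets $W_\pm\not\ni z$ of sizes $k_\pm$,
\[
\expec D(G_m-z;W_+)-o(1)\le f(m)-u(m)\le\expec D(G_m-z;W_-)+o(1).
\]
It remains to show that $\expec D(G_m-z;W)=h(m,|W|)+o(1)$ for $W=W_\pm$.

On the one hand, $D(G_m;W)\le D(G_m-z;W)+\one_{z\text{ critical}}$, and $z$ is critical with probability $O(\rho)$. On the other hand, let $S$ be an optimal $W$-dominating set of $G_m$. If $z\notin S$, it is $W$-dominating in $G_m-z$. If $z\in S$, it becomes so when we replace $z$ by the vertices outside $S\cup W$ whose only neighbour in $S$ is $z$. Summed over $z$, the number of these vertices is at most the number of crucial edges of $S$ plus the number of repeated edges. By Lemma~\ref{structure}(a) this has expectation $O(\eps m+d^2)=o(n)$. Averaging over $z\notin W$ finishes the proof.
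\end{proof}

\begin{prop}\label{slope}
If $m_1=m_0+O(\sqrt{m_0})$ and $J=\Theta(\sqrt{m_0})$ are integers with $J>0$, then
\[
f(m_1)-f(m_1+J)\sim\theta J .
\]
\end{prop}

\begin{proof}
Sums over $m$ below range over $m_1\le m<m_1+J$. Sum the identity of Lemma~\ref{edgevertex} over $m$ and over $0\le k<k_\pm$, and divide by $k_\pm\sim d$. This gives, for either sign,
\[
f(m_1)-f(m_1+J)=(1+o(1))\,\theta\sum_m\big(f(m)-h(m,k_\pm)\big)+o(\theta J)+O(L^2).
\]
We have $\theta J=\Theta(\sigma)$ and $\sigma\ge n^{0.11}$. So by Lemma~\ref{force},
\begin{equation}\label{slopeu}
f(m_1)-f(m_1+J)=\theta\sum_mu(m)+o(\theta J)\le(1+o(1))\theta J .
\end{equation}

We now show that $u(m)$ is close to $1$ on average. Suppose that the conclusion of Lemma~\ref{structure} holds for $G_m$ and $W=\emptyset$. If there are at least $d$ classes, take $q=\lceil d\rceil$ minimum dominating sets from different classes. By (c) and the Cauchy--Schwarz inequality,
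\[
|U|\ge\frac{(qr)^2}{qr+q^2(1+1/L)r^2/n}=(1-O(1/L))\,n .
\]
Suppose instead that there are fewer than $d$ classes, and let $J_0=\lceil4L/\eps\rceil$. Given the unordered list of edges, the last $J_0$ edges are a uniformly random subset. By (b), for each class they include an edge that is crucial for all its members, except with probability $(1-\eps/2)^{J_0}\le d^{-2}$. So with probability at least $1-1/d$, no minimum dominating set of $G_m$ dominates $G_{m-J_0}$, and then $D(G_{m-J_0})>D(G_m)$. The two cases together give
\[
1-u(m)\le2\big(f(m-J_0)-f(m)\big)+o(1).
\]
Note that $\theta J_0=O(1/L)$, so $J_0=o(J)$. We sum over $m$ and apply the upper bound in~\eqref{slopeu} to the window from $m_1-J_0$ to $m_1+J$:
\[
\sum_m(1-u(m))\le2J_0\big(f(m_1-J_0)-f(m_1+J)\big)+o(J)=O(J_0\theta J)+o(J)=o(J).
\]
The proposition now follows from the equality in~\eqref{slopeu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LAW}]
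Let $G$ be the simple graph underlying the multigraph with law $\prob_\lambda$. The number $M-e(G)$ of repeated edges has variance $O(N\lambda^2)=o(m_0)$. Hence $(M-m_0)/\sqrt{m_0}-Z\to0$ in probability. Recall that $\theta\sqrt{m_0}\sim\sigma$. It therefore suffices to prove the following for each constant $C$, uniformly for $|m-m_0|\le C\sqrt{m_0}$: a.a.s.\ $D(G_m)$ lies between the two numbers
\[
\big\lceil r^*-\theta(m-m_0)\pm\alpha(1+\sigma)/2\big\rceil .
\]

If $d\ge n^{0.26}$, take $r^*=\hr(m_0)$ and apply Proposition~\ref{dense} and Observation~\ref{dict}(iv).

If $d<n^{0.26}$, take $r^*=f(\lfloor m_0\rfloor)$. Applying Proposition~\ref{slope} twice with $m_1=\lfloor m_0-(C+1)\sqrt{m_0}\rfloor$ gives $f(m)=r^*-\theta(m-m_0)+o(\sigma)$. By Proposition~\ref{var} and Chebyshev's inequality, a.a.s.\ $|D(G_m)-f(m)|\le\alpha\sigma/4$. As $\sigma\to\infty$, the claim follows. Finally, \eqref{lower} and Lemma~\ref{position} give $r^*=\hr(m_0)+O(x)$, and $x=o(nL^4/d^3)$. So $r^*$ has the stated form by Observation~\ref{dict}(iv).
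\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
(a) For $p>n^{-0.6}$ this is \cite[Theorem~1]{BWZ}. For $p\le n^{-0.6}$ we have $\sigma\to0$, and Theorem~\ref{LAW} shows that a.a.s.\ $\lceil r^*-1/3\rceil\le D(G)\le\lceil r^*+1/3\rceil$.

(b) Pass to a subsequence along which $p=O((\ln n/n)^{2/3})$ and $d$ is either bounded or tends to infinity. In the first case apply \cite[Theorem~1.4(a)]{GLS}, noting that $n\sqrt p\to\infty$. In the second case, by Corollary~\ref{CLT}, the probability that $D(G)$ lies in a given interval of bounded length is at most $\prob(|\mathcal N|\le C)+o(1)$ for some constant $C$.
\end{proof}

\section{Concluding remarks and open problems}\label{SEC:end}

Theorem~\ref{MAIN} decides two-point concentration for all $p\gg n^{-2}$, but Theorem~\ref{LAW} needs $d\to\infty$. For constant $d$, it is shown in~\cite{GLS} that the fluctuations have order $\sqrt n$. Our argument does not give their limit law, since it relies on the number of edges accounting for almost all of the variance. Is $D(\mathcal G(n,d/n))$ asymptotically normal for every fixed $d>0$?

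It would also be interesting to know the size of the fluctuations when the number of edges is fixed. Proposition~\ref{dense} gives two-point concentration of $D(G_m)$ down to $m=n^{5/4}\ln^3n$, the same exponent as for the independence number in~\cite{BH2}. For sparser graphs we have only Proposition~\ref{var}, whose exponent we did not optimise. The error term $K$ suggests that the variance of $D(G_m)$ is $n/d^4$ up to powers of $\ln d$, but we have no lower bound of this kind.

\end{document}
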